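# The twisted Hochschild homology of quantum SL(N) in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadfield and Krähmer showed that the top Hochschild homology of $\Bbbk_q[SL(N)]$, twisted by the modular automorphism, is one-dimensional. We determine the dimension of this homology in every degree, for every $N$ and every $q$ that is not a root of unity. We identify it, weight by weight, with the Poisson cohomology of $SL_N$. Its weight-zero part is the singular cohomology of the open double Bruhat cell.

## 1. Introduction

Let $\Bbbk$ be a field of characteristic $0$, let $q\in\Bbbk^\times$ not be a root of unity, and put $d=N^2-1$. Let $\mathcal B=\Bbbk_q[M(N)]$ be the algebra with generators $u_{ij}$ and relations, for $i<j$ and $k<l$,
$$u_{ak}u_{al}=qu_{al}u_{ak},\quad u_{ia}u_{ja}=qu_{ja}u_{ia},\quad u_{il}u_{jk}=u_{jk}u_{il},\quad [u_{ik},u_{jl}]=(q-q^{-1})u_{il}u_{jk}.$$
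Put $\mathcal C=\mathcal B[\det_q^{-1}]$ and $\mathcal A=\mathcal B/(\det_q-1)=\Bbbk_q[SL(N)]$. The modular automorphism is
$$\sigma(u_{ab})=q^{2\rho_a+2\rho_b}u_{ab},\qquad \rho_a=\tfrac{N+1}2-a .$$
The bimodule $\mathcal A_\sigma$ is $\mathcal A$ with the right action twisted by $\sigma$.

The algebras $\mathcal B$ and $\mathcal C$ are graded by *weights* $(\mu,\nu)\in\mathbb Z^N\times\mathbb Z^N$ with $|\mu|=|\nu|$, where $u_{ab}$ has weight $(\varepsilon_a,\varepsilon_b)$. The algebra $\mathcal A$ is graded by weights modulo $(\mathbf 1,\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$.

### Previous results

* Hadfield and Krähmer [HK1] proved the Van den Bergh duality
$$H_{d-n}(\mathcal A,\mathcal A_\sigma)\cong HH^n(\mathcal A)\tag{1}$$
and its analogues for $\mathcal B$ and $\mathcal C$. They deduced $H_d(\mathcal A,\mathcal A_\sigma)\cong\Bbbk$, which is the case $n=0$. Brown and Zhang [BZ] extended this to all semisimple groups.
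* Launois and Lenagan [LL] settled $n=1$, where the dimension is $2N-2$.
* For $N=2$ all degrees are known [HK2].
* Towers [To] proved that Hochschild and Poisson cohomology agree for $2\times2$ quantum matrices, with $q$ transcendental. The recent paper [PN] obtains such a comparison in degree one for a class of quantum nilpotent algebras, and asks about higher degrees.

Untwisted homology is treated in [FT], and homology with one-dimensional coefficients in [KS]. For $N\ge3$ I know of no earlier computation of the groups (1) with $n\geq 2$.

### New results

Let $G=SL_N(\mathbb C)$, with opposite Borel subgroups $B_\pm$ and diagonal torus $\mathbb T$. Let $G^{w_0,w_0}=B_+w_0B_+\cap B_-w_0B_-$. This is the set of matrices whose upper-right and lower-left corner minors are all nonzero. Let $\mathsf p(j)$ be the number of partitions of $j$.

**Theorem A.** *Let $N\ge 2$.*

1. *For $0\le n<2N-2$, the space $H_{d-n}(\mathcal A,\mathcal A_\sigma)\cong HH^n(\mathcal A)$ is concentrated in weight zero and has dimension*
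$$\sum_{j\ge0}\mathsf p(j)\binom{2N-2}{n-2j}.$$
2. *For $2N-2\le n\le d$, it has countably infinite dimension.*
3. *For every $n$, its weight spaces are finite-dimensional, and its weight-zero part is isomorphic to the singular cohomology $H^n(G^{w_0,w_0};\Bbbk)$.*

The cases $n=0,1$ of part 1 are the theorems of [HK1] and [LL]. For $N\ge 3$, the space $HH^2(\mathcal A)$ of infinitesimal deformations has dimension $\binom{2N-2}2+1$. The finite dimensions are $1,4,7,8$ for $N=3$, and $1,6,16,26,32,38$ for $N=4$.

Write $HP^*$ for the algebraic Poisson cohomology of the standard bracket
$$\{u_{ik},u_{jl}\}=\tfrac12\big(\operatorname{sgn}(j-i)+\operatorname{sgn}(l-k)\big)u_{il}u_{jk}.\tag{2}$$

**Theorem B.** *In every degree and weight, the spaces $HH^*(\mathcal B)$, $HH^*(\mathcal C)$, $HH^*(\mathcal A)$ have the same finite dimensions as $HP^*(M_N)$, $HP^*(GL_N)$, $HP^*(SL_N)$, respectively.*

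These are statements about graded vector spaces. We make no claim about cup products.

Sections 2 and 3 express the two sides of Theorem B through Ext groups over affine and graded Hecke algebras. Section 4 compares them using Lusztig's isomorphism. Sections 5, 6 and 7 prove the three parts of Theorem A.

**Conventions.** Everything is defined over $\mathbb Q(q)$, which embeds in $\mathbb C$, and dimensions do not change under field extension. So we take $\Bbbk=\mathbb C$, write $q=e^\hbar$, and put $q^x=e^{\hbar x}$.

The duality for $\mathcal B$ and $\mathcal C$ relates degrees $n$ and $N^2-n$. It shifts weights by $(N\mathbf 1,N\mathbf 1)$, the weight of the top term of the Koszul resolution. Thus (1) preserves weights.

We use $\mathcal B_\sigma\cong{}_\tau\mathcal B$, where $\tau=\sigma^{-1}$. Sections 2–4 also apply to $N=1$.

## 2. Quantum matrices and the affine Hecke algebra

The affine Hecke algebra $\mathsf H_n$ is generated by $T_i$ ($i\in\mathbb Z/n$) and $\pi^{\pm1}$. The relations are the affine braid relations, $(T_i-q)(T_i+q^{-1})=0$, and $\pi T_i\pi^{-1}=T_{i+1}$. We put $\mathsf H_0=\mathbb C$ and $\mathsf H_1=\mathbb C[\pi^{\pm1}]$. The Bernstein elements
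$$X_i=T_{i-1}\cdots T_1\,\pi\, T_{n-1}^{-1}\cdots T_i^{-1}$$
commute and satisfy $T_iX_iT_i=X_{i+1}$. We write $\times$ for parabolic induction.

Let $V=\mathbb C^N$ have basis $(v_a)$, and define
$$T(v_a\otimes v_b)=\begin{cases}q\,v_a\otimes v_a&a=b,\\ v_b\otimes v_a&a>b,\\ v_b\otimes v_a+(q-q^{-1})v_a\otimes v_b&a<b.\end{cases}$$
For $c\in\mathbb Q^N$, let $T_i$ ($1\le i<n$) act on $V^{\otimes n}$ by $T$ in positions $i,i+1$, and put
$$\pi(v_{a_1}\otimes\cdots\otimes v_{a_n})=q^{2c_{a_n}}v_{a_n}\otimes v_{a_1}\otimes\cdots\otimes v_{a_{n-1}}.$$
Since $\pi^n$ is scalar on each weight space, this defines an action of $\mathsf H_n$. Let $M(\nu,c)$ be the submodule of weight $\nu\in\mathbb N^N$, where $|\nu|=n$.

The *segment* of length $m$ and centre $z$ is the sequence $x_k=z+k-\frac{m+1}2$, $1\le k\le m$. Let $\Delta(m,z)$ be the character $T_i\mapsto q$ ($1\le i<m$), $X_k\mapsto q^{2x_k}$ of $\mathsf H_m$.

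**Lemma 1.** $M(\nu,c)\cong\Delta(\nu_1,c_1)\times\cdots\times\Delta(\nu_N,c_N)$.

*Proof.* The vector $v_\nu=v_1^{\otimes\nu_1}\otimes\cdots\otimes v_N^{\otimes\nu_N}$ generates $M(\nu,c)$. Within each block, the $T_i$ act on it by $q$. Suppose position $i$ holds the $k$-th copy of $v_a$. In computing $X_iv_\nu$, every crossing of distinct letters is a plain flip. Hence
$$X_iv_\nu=q^{k-1}q^{2c_a}q^{-(\nu_a-k)}v_\nu .$$
So the induced module surjects onto $M(\nu,c)$, and the dimensions agree. ∎

### A complex for the affine Hecke algebra

Let $\mathcal M$ be an $\mathsf H_n$-bimodule, and put $\theta(m)=\pi m\pi^{-1}$. For a composition $\mathbf n$ of $n$, let $\mathsf F_{\mathbf n}\subset\mathsf H_n$ be the finite Hecke algebra of the corresponding Young subgroup. Define
$$S_p(\mathcal M)=\bigoplus_{\mathbf n=(n_0,\dots,n_p)}\mathcal M/[\mathsf F_{\mathbf n},\mathcal M],\qquad n_0\ge0,\quad n_1,\dots,n_p\ge1 .$$
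The differential is $b=\sum_{k=0}^p(-1)^kd_k$. For $k<p$, the map $d_k$ is the projection that merges $n_k$ and $n_{k+1}$. The map $d_p$ is induced by $\theta^{n_p}$ and lands in the summand $(n_p+n_0,n_1,\dots,n_{p-1})$.

**Lemma 2.** *The complex $S_\bullet(\mathcal M)$ computes $H_*(\mathsf H_n,\mathcal M)$, naturally in $\mathcal M$.*

*Proof.* The cases $n\le1$ are immediate, so let $n\geq2$. Finite Hecke algebras are semisimple, so $S_\bullet$ is an exact functor. Its $H_0$ is $\mathcal M/[\mathsf H_n,\mathcal M]$. It therefore suffices to show that its higher homology vanishes for the free bimodule $\mathcal M=\mathsf H_n\otimes\mathsf H_n$.

Grade this bimodule by the power of $\pi$ in the first factor. Commutators with the $T_i$ preserve the grading, and $\theta$ has degree one. Hence $1-\theta$ and $1-\theta^n$ are injective on the graded spaces below.

Let $S'\subset S$ be the subcomplex where $n_0\ge1$. The summands with $n_0=0$ form a shifted copy of the graded space $S'$. The component of $b$ from this copy to $S'_p$ is $1-t$, where $t=(-1)^p\theta^{n_p}$ rotates the blocks. Since $t^{p+1}=\theta^n$, the map $1-t$ is injective. So $S$ is quasi-isomorphic to $S'/(1-t)S'$.

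We now use the standard resolution attached to the Coxeter complex (cf. [OS]). For $J\subset\mathbb Z/n$, let $\mathsf H^J$ be generated by the $T_i$ with $i\notin J$, and put $\mathsf H'=\mathsf H^\emptyset$. The complex
$$P_p=\bigoplus_{|J|=p+1}\mathsf H'\otimes_{\mathsf H^J}\mathsf H'\qquad(p\ge-1),$$
with the simplicial differential, is exact. Indeed, its $J$-summand is right free on the elements $T_w\otimes1$ whose right descent set $\mathrm{Des}(w)$ lies in $J$. Filter by the length of $w$. The graded piece belonging to $w$ is the complex of the Boolean interval $\mathrm{Des}(w)\subset J\subset\mathbb Z/n$. It is acyclic, because $\mathrm{Des}(w)\ne\mathbb Z/n$ in an infinite Coxeter group.

Since $\mathcal M$ is a free $\mathsf H'$-bimodule, the complex
$$D_p=\bigoplus_{|J|=p+1}\mathcal M/[\mathsf H^J,\mathcal M]\qquad(p\ge0)$$
resolves $\mathcal M/[\mathsf H',\mathcal M]$. The automorphism $\theta$ acts on $D$, sending the oriented simplex $J$ to $J+1$. The map $1-\theta$ is injective on $D$ and on $H_0(D)$. Thus $D/(1-\theta)D$ has no higher homology.

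The summands with $0\in J$ are those of $S'$. Every rotation orbit of subsets $J$ meets them, and the first-return map of $\theta$ is $t$. Hence $D/(1-\theta)D\cong S'/(1-t)S'$, with the simplicial differential corresponding to $-b$. ∎

### The quantum determinant as a functor

Let $e_N$ be the sign idempotent of the finite Hecke algebra on the first $N$ strands. Let $\iota:\mathsf H_n\to\mathsf H_{N+n}$ be the embedding $T_i\mapsto T_{N+i}$ ($1\le i<n$), $X_i\mapsto X_{N+i}$. Its image commutes with $e_N$. So $M\mapsto e_NM$ is an exact functor from $\mathsf H_{N+n}$-modules to $\mathsf H_n$-modules. It is a Bernstein–Zelevinsky derivative in the sense of [CS].

For $s\in\mathbb Q$, we abbreviate $c+s\mathbf 1$ to $c+s$.

**Proposition 3.** *Let $\mu,\nu\in\mathbb N^N$ with $|\mu|=|\nu|=n$, and let $s\in\mathbb Q$. Then*
$$\big(H_p(\mathcal B,\mathcal B_\sigma)_{\mu,\nu}\big)^*\cong\operatorname{Ext}^p_{\mathsf H_n}\big(M(\nu,s-\rho),M(\mu,s+\rho)\big).$$
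*Moreover $e_NM(\nu+\mathbf 1,c)\cong M(\nu,c+\frac12)$. The transpose of multiplication by $\det_q$ is the map on Ext induced by the functor $e_N$.*

*Proof.* Identify $u_{ab}$ with $v_b\otimes v_a^*\in W:=\operatorname{End}V$. The relations of $\mathcal B$ span $[T,W\otimes W]$. Hence
$$\mathcal B_{n_0}\otimes\cdots\otimes\mathcal B_{n_p}=W^{\otimes n}/[\mathsf F_{\mathbf n},W^{\otimes n}].$$
The part of $W^{\otimes n}$ of weight $(\mu,\nu)$ is the bimodule
$$\mathcal M=\operatorname{Hom}_{\mathbb C}\big(M(\mu,s+\rho),M(\nu,s-\rho)\big).$$
On it, $\theta(w_1\otimes\cdots\otimes w_n)=\tau(w_n)\otimes w_1\otimes\cdots\otimes w_{n-1}$. So $S_\bullet(\mathcal M)$ is the normalized Hochschild complex of ${}_\tau\mathcal B$ in weight $(\mu,\nu)$. Lemma 2 and linear duality give the first assertion.

On $V^{\otimes N}$, the idempotent $e_N$ projects onto the line spanned by
$$\omega=\sum_{w\in S_N}(-q)^{\ell(w)}v_{w(1)}\otimes\cdots\otimes v_{w(N)}.$$
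Its class in $\mathcal B_N$ is $\det_q$. We have $T_N\cdots T_1(v\otimes\omega)=q\,\omega\otimes v$. This is immediate for $v=v_N$, and follows for all $v$ from $U_q(\mathfrak{sl}_N)$-linearity. Since $\iota(\pi)=T_N\cdots T_1\pi$, the map $v\mapsto\omega\otimes v$ gives the second assertion.

For any $\mathsf H_{N+n}$-bimodule $\mathcal N$, the identity of $\mathcal N$ induces a map
$$S_\bullet(\iota^*\mathcal N)\to S_\bullet(\mathcal N),\qquad(n_0,n_1,\dots)\mapsto(N+n_0,n_1,\dots).$$
It is a chain map. Only the last face needs checking. There $\iota(\pi)^k=h\pi^k$, with $h$ invertible in the finite Hecke algebra on the first $N+k$ strands, and conjugation by $h$ is trivial on the target summand.

This natural chain map induces the canonical map on $H_0$. By universality of derived functors, it induces the canonical map $H_*(\mathsf H_n,\iota^*\mathcal N)\to H_*(\mathsf H_{N+n},\mathcal N)$ in all degrees.

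Take $\mathcal N$ to be the above bimodule for the weight $(\mu+\mathbf1,\nu+\mathbf1)$. On the direct summand $e_N\mathcal Ne_N$, the chain map is multiplication by $\det_q$. Its transpose is restriction of Ext along $\iota$, followed by projection to the $e_N$-summands. This is the map induced by the functor $e_N$. ∎

## 3. Poisson cohomology and the graded Hecke algebra

The graded Hecke algebra $\mathbb H_n=\mathbb C[x_1,\dots,x_n]\otimes\mathbb CS_n$ has relations $s_ix_is_i+s_i=x_{i+1}$ and $s_ix_j=x_js_i$ for $j\ne i,i+1$. The elements
$$y_i=x_i-\tfrac12\sum_{j\ne i}\operatorname{sgn}(i-j)s_{ij}$$
are permuted by conjugation by $S_n$. Let $E$ be their span.

Chan's Koszul resolution [Ch], applied to the regular module, is a projective bimodule resolution of $\mathbb H_n$. It shows that $H_*(\mathbb H_n,\mathcal M)$ is computed by $K_p(\mathcal M)=(\mathcal M\otimes\bigwedge^pE)_{S_n}$, with differential
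$$m\otimes y_{i_1}\wedge\cdots\wedge y_{i_p}\longmapsto\sum_k(-1)^{k-1}(my_{i_k}-y_{i_k}m)\otimes y_{i_1}\wedge\cdots\widehat{y_{i_k}}\cdots\wedge y_{i_p}.$$

Regard $\hbar$ as a variable for a moment. The operators on $M(\nu,c)$ expand as $T_i=s_i+O(\hbar)$ and $X_i=1+2\hbar x_i+O(\hbar^2)$. Their leading terms define an $\mathbb H_n$-module $\mathbb M(\nu,c)$ on the same space. Here $S_n$ permutes the factors, and
$$y_i=c_{(i)}+\tfrac12\sum_{j\ne i}R_{ij},\qquad R(v_a\otimes v_b)=\operatorname{sgn}(b-a)\,v_b\otimes v_a .\tag{3}$$
The operator $c_{(i)}$ is $\operatorname{diag}(c)$ acting on the $i$-th factor. Formula (3) follows from $T=s_{12}(1+\hbar(s_{12}+R))+O(\hbar^2)$.

As in Lemma 1, $\mathbb M(\nu,c)$ is induced from the characters on which the $s_i$ act by $1$ and the $x_k$ act by the segments of lengths $\nu_a$ and centres $c_a$. We define $\iota$ and $e_N$ as before.

**Proposition 4.** *With $\mu,\nu,s$ as in Proposition 3,*
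$$\big(HP^{N^2-p}(M_N)_{\mu-N\mathbf1,\nu-N\mathbf1}\big)^*\cong\operatorname{Ext}^p_{\mathbb H_n}\big(\mathbb M(\nu,s-\rho),\mathbb M(\mu,s+\rho)\big).$$
*Moreover $e_N\mathbb M(\nu+\mathbf 1,c)\cong\mathbb M(\nu,c+\frac12)$. The transpose of multiplication by $\det$ is induced by $e_N$.*

*Proof.* Put $\mathcal M=\operatorname{Hom}_{\mathbb C}(\mathbb M(\mu,s+\rho),\mathbb M(\nu,s-\rho))\subset W^{\otimes n}$. The map
$$(w_1\otimes\cdots\otimes w_n)\otimes y_{i_1}\wedge\cdots\wedge y_{i_p}\longmapsto\prod_{j\notin\{i_1,\dots,i_p\}}w_j\;dw_{i_1}\cdots dw_{i_p}$$
identifies $K_p(\mathcal M)$ with the polynomial $p$-forms on $M_N$ of weight $(\mu,\nu)$.

Let $\xi$ be the derivation with $\xi(u_{ab})=(\rho_a+\rho_b)u_{ab}$, and let $\beta=\frac12[R,-]$ on $W\otimes W$. By (3),
$$my_i-y_im=\xi_{(i)}m-\sum_{j\ne i}\beta_{ij}m .$$
The operator $\beta$ anticommutes with the flip, and the image of $\beta(w\otimes w')$ in $\mathrm{Sym}^2W$ is the bracket (2).

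In the differential, the terms where $j$ indexes an undifferentiated factor give brackets with that factor. When both factors are differentiated, the terms $(i,j)$ and $(j,i)$ combine to give $d\{w_i,w_j\}$. Thus the differential is
$$\begin{aligned}\partial(f\,dw_1\cdots dw_p)={}&\sum_i(-1)^{i-1}\big(\{f,w_i\}+\xi(w_i)f\big)\,dw_1\cdots\widehat{dw_i}\cdots dw_p\\&+\sum_{i<j}(-1)^{i+j}f\,d\{w_i,w_j\}\,dw_1\cdots\widehat{dw_i}\cdots\widehat{dw_j}\cdots dw_p .\end{aligned}$$

We use twisted Poincaré duality for polynomial Poisson algebras [LWW]. It says that contraction with the coordinate volume form identifies the Poisson cochain complex with this complex, up to signs, provided
$$\xi(w)=-\sum_{i,k}\frac{\partial\{u_{ik},w\}}{\partial u_{ik}}.$$
This is exactly the condition that $\partial$ kill the volume form. It holds by (2), since $\sum_i\operatorname{sgn}(j-i)=-2\rho_j$. The first assertion follows.

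Next,
$$\iota(y_i)=y_{N+i}+\tfrac12\sum_{j\le N}s_{j,N+i}.$$
Let $\omega$ span $\bigwedge^NV$. Since $\mathfrak{gl}_N$ acts on $\omega$ by the trace, $\sum_{j\le N}(R_{N+i,j}+s_{j,N+i})$ acts as $1$ on $\omega\otimes V^{\otimes n}$. This gives the second assertion.

Finally, $y_i\mapsto y_{N+i}$ defines a natural chain map $K_\bullet(\iota^*\mathcal N)\to K_\bullet(\mathcal N)$. Indeed, $s_{j,N+i_k}$ fixes the wedge from which $y_{N+i_k}$ has been removed, so the commutator with it vanishes in the coinvariants. The class of $e_N$ in $\mathrm{Sym}^NW$ is $\det$. The universality argument of Proposition 3 now applies unchanged. ∎

## 4. Proof of Theorem B

The next lemma is Lusztig's theorem [Lus] in type $A$. Its compatibility with derivatives appears in [CS]. We recall the proof because we need the explicit formula. Put
$$\phi(z)=\frac{q^{z+1}-q^{-z-1}}{q^z-q^{-z}}\cdot\frac z{z+1}.$$
Since $q$ is not a root of unity, $\phi$ is holomorphic and nonzero at every rational number.

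**Lemma 5.** *The formulas*
$$X_i=q^{2x_i},\qquad T_i+q^{-1}=\phi(x_{i+1}-x_i)(s_i+1)$$
*identify the category of finite-dimensional $\mathbb H_n$-modules with rational $x_i$-eigenvalues with the category of finite-dimensional $\mathsf H_n$-modules with $X_i$-eigenvalues in $q^{\mathbb Q}$. This identification commutes with $e_N$ and takes $\mathbb M(\nu,c)$ to $M(\nu,c)$.*

*Proof.* The modules induced from the sign characters of $\mathbb CS_n$ and of the finite Hecke algebra are the faithful polynomial representations. Write $f^{(i)}$ for $f$ with variables $i$ and $i+1$ interchanged. In these representations
$$(s_i+1)f=\frac{x_{i+1}-x_i+1}{x_{i+1}-x_i}(f-f^{(i)}),\qquad (T_i+q^{-1})f=\frac{qX_{i+1}-q^{-1}X_i}{X_{i+1}-X_i}(f-f^{(i)}).$$
The map $x\mapsto q^{2x}$ is injective on $\mathbb Q$ and locally biholomorphic. It therefore identifies the completions of the two polynomial rings along an $S_n$-orbit in $\mathbb Q^n$ and along its image.

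Completion over the centre is flat, so both completed algebras act faithfully on this ring. The displayed operators differ by the unit $\phi(x_{i+1}-x_i)$, so the two images coincide. This identifies the categories.

We have $\ker(T_i+q^{-1})=\ker(s_i+1)$, and $e_NM$ is the intersection of these kernels for $1\le i<N$. So the functors $e_N$ agree.

Finally, $2\phi(1)=q+q^{-1}$. Hence the generator $v_\nu\in\mathbb M(\nu,c)$ has the eigenvalues found in Lemma 1. Thus $M(\nu,c)$ surjects onto the module corresponding to $\mathbb M(\nu,c)$, and the dimensions agree. ∎

Both Hecke algebras are finite over Noetherian centres. By the Artin–Rees lemma, Ext between the modules in Lemma 5 equals Yoneda Ext within the categories of that lemma. Propositions 3 and 4 therefore prove Theorem B for $\mathcal B$. They also show that multiplication by $\det_q^j$ and by $\det^j$ have equal ranks on corresponding weight spaces.

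Hochschild homology commutes with central localization, so
$$H_p(\mathcal C,\mathcal C_\sigma)_{\mu,\nu}=\varinjlim_iH_p(\mathcal B,\mathcal B_\sigma)_{\mu+i\mathbf1,\nu+i\mathbf1},\tag{4}$$
with transition maps given by $\det_q$. Likewise $HP^*(GL_N)=HP^*(M_N)[\det^{-1}]$. For a sequence of finite-dimensional spaces $V_i$,
$$\dim\varinjlim V_i=\sup_i\inf_j\operatorname{rank}(V_i\to V_{i+j}).\tag{5}$$
This gives the equality of dimensions for $\mathcal C$.

The substitution $u_{ab}\mapsto u_{ab}z^{\delta_{a1}}$ is an isomorphism $\mathcal C\cong\mathcal A\otimes\mathbb C[z^{\pm1}]$ [LS], and it carries $\sigma$ to $\sigma\otimes1$. By the Künneth formula,
$$H_p(\mathcal C,\mathcal C_\sigma)_{\mu,\nu}\cong H_p(\mathcal A,\mathcal A_\sigma)_{[\mu,\nu]}\oplus H_{p-1}(\mathcal A,\mathcal A_\sigma)_{[\mu,\nu]}.\tag{6}$$
The same substitution gives a Poisson isomorphism $GL_N\cong SL_N\times\mathbb C^\times$, with zero bracket on $\mathbb C^\times$. So the analogous formula holds for $HP^*$.

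The weight spaces of $HP^*(SL_N)$ are finite-dimensional by Lemma 7 below, whose proof does not use Sections 2–4. We may therefore cancel the factor $1+t$ from the Poincaré polynomials. This proves Theorem B. ∎

## 5. Degrees below $2N-2$

Put $r=N-1$ and $\mathfrak g=\mathfrak{sl}_N$. Let $\mathfrak d=\mathfrak g\oplus\mathfrak g$, and let $K\subset G\times G$ be the diagonal subgroup, with Lie algebra $\mathfrak k$. We regard $\mathbb T$ as a subgroup of $K$. Set
$$\mathfrak a=\{(h,-h):h\in\mathfrak t\},\qquad\mathfrak n=\mathfrak n_+\oplus\mathfrak n_-,\qquad\mathfrak l=\mathfrak a\ltimes\mathfrak n .$$
Then $\mathfrak d=\mathfrak k\oplus\mathfrak l$ is the standard Manin triple. Let $L\subset G\times G$ be the connected subgroup with Lie algebra $\mathfrak l$.

Pulling back vector fields along the étale map $G=K\to(G\times G)/L$ makes $\mathbb C[G]$ a $(\mathfrak d,K)$-module, on which $\mathfrak l$ acts by dressing. Trivializing the cotangent Lie algebroid by right-invariant forms gives the standard identification
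$$HP^*(G)=H^*(\mathfrak l,\mathbb C[G]);$$
see [LW, Lu].

Right translation by $\mathbb T$ commutes with $\mathfrak d$, so
$$\mathbb C[G]=\bigoplus_\nu I_\nu,\qquad I_\nu=\{f:f(gt)=\nu(t)f(g)\}.$$
Each $I_\nu$ is a principal series module, namely the $K$-finite dual of a Verma module for $\mathfrak d$. It has finite length, finite $K$-multiplicities, and an infinitesimal character.

For a $(\mathfrak d,K)$-module $Z$, or a bounded complex of them, let
$$C(Z)=\operatorname{Hom}_K\big(\textstyle\bigwedge(\mathfrak d/\mathfrak k),Z\big)$$
be the relative Lie algebra cochain complex. Evaluation at $1\in G$ is $\mathfrak l$-invariant. Restriction of cochains to $\mathfrak l$, followed by this evaluation, is a chain map
$$C(I_\mu\otimes Z)\xrightarrow{\ \sim\ }C^*(\mathfrak l,Z)_\mu,\tag{7}$$
and it is bijective by Frobenius reciprocity. The subscript denotes the $\mathbb T$-weight. In particular, the weight spaces of Poisson cohomology are
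$$HP^n(G)_{-\mu,\nu}=H^nC(I_\mu\otimes I_\nu).\tag{8}$$

### Finite-dimensional coefficients

**Lemma 6.** *Restriction gives $H^*(\mathfrak l,\mathbb C)\cong\bigwedge\mathfrak a^*$, concentrated in weight zero. If $F$ is a nontrivial simple finite-dimensional $\mathfrak d$-module, then $H^*(\mathfrak l,F)_0=0$, and $H^p(\mathfrak l,F)=0$ for $p<r$.*

*Proof.* Since $\mathfrak a$ acts semisimply,
$$H^*(\mathfrak l,F)=\textstyle\bigwedge\mathfrak a^*\otimes H^*(\mathfrak n,F)^{\mathfrak a}.$$
Write $F=F_\lambda\boxtimes F_{\lambda'}^*$. By Kostant's theorem [Ko], the weights of $H^p(\mathfrak n,F)$ are
$$\big(w(\lambda+\rho)-\rho,\ \rho-w'(\lambda'+\rho)\big),\qquad\ell(w)+\ell(w')=p .$$
Such a weight vanishes on $\mathfrak a$ exactly when it has the form $(\gamma,\gamma)$. Its $\mathbb T$-weight is then $2\gamma$, and
$$w(\lambda+\rho)=\rho+\gamma,\qquad w'(\lambda'+\rho)=\rho-\gamma .$$
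If $\gamma=0$, then $F$ is trivial and $p=0$. Conversely, if $F$ is trivial, then $|\rho+\gamma|^2+|\rho-\gamma|^2=2|\rho|^2$, so $\gamma=0$. It remains to show that $\gamma\ne0$ forces $p\ge N-1$.

Represent $\gamma$ by a nonconstant vector in $\mathbb Z^N$. Regularity of $\rho\pm\gamma$ means that $|\gamma_a-\gamma_b|\ne|a-b|$ for $a\ne b$. Counting inversions shows that $p$ is the number of edges of the following graph on $\{1,\dots,N\}$: join $a$ and $b$ when $|\gamma_a-\gamma_b|>|a-b|$.

If $a<b<c$ and $ac$ is an edge, then $ab$ or $bc$ is an edge, by the triangle inequality. So the connected components are intervals. Suppose the graph is disconnected. Then for some $k$,
$$|\gamma_a-\gamma_b|<b-a\qquad\text{whenever }a\le k<b .$$
If $\gamma_k=\cdots=\gamma_{b-1}$, then $|\gamma_b-\gamma_k|$ is less than $b-k$, and by regularity it is none of $1,\dots,b-k-1$. So it is zero. By induction $\gamma_k=\cdots=\gamma_N$. Symmetrically, $\gamma_1=\cdots=\gamma_{k+1}$. This makes $\gamma$ constant, a contradiction.

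The graph is therefore connected and has at least $N-1$ edges. ∎

### Homological duality

Since $\mathfrak d=(\mathfrak g\oplus0)\rtimes\mathfrak k$, a $(\mathfrak d,K)$-module is the same as a $K$-equivariant module over $U=U(\mathfrak g)$. In these terms $C(Z)=C^*(\mathfrak g,Z)^K$.

The ring $U$ is Noetherian of global dimension $d$, and $K$ is reductive. So every finitely generated object has a finite resolution by summands of modules $U\otimes V'$, with $V'$ a finite-dimensional $K$-module. Define
$$\mathbb DX=R\operatorname{Hom}_U(X,U)[d],$$
made into a complex of left modules by the antipode. This is an involutive duality on the bounded derived category of finitely generated objects, and $\mathbb D\mathbb C=\mathbb C$. Poincaré duality for $\mathfrak g$ gives $C^*(\mathfrak g,X\otimes Z)\simeq(X\otimes_U^LZ)[-d]$, equivariantly for $K$. Therefore
$$C(X\otimes Z)\simeq R\operatorname{Hom}_{\mathfrak d,K}(\mathbb DX,Z).\tag{9}$$

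**Lemma 7.** *The spaces (8) are finite-dimensional. The module $E_i(\nu)=H^{-i}(\mathbb DI_\nu)$ is zero for $i<0$ and finite-dimensional for $i<2r$.*

*Proof.* The first assertion follows from (9), the finite resolutions above, and the finiteness of $K$-multiplicities.

We have $E_i(\nu)=\operatorname{Ext}_U^{d-i}(I_\nu,U)$, which vanishes for $i<0$. Choose a $K$-stable good filtration on $I_\nu$, and put $\mathsf S=\mathrm{Sym}\,\mathfrak g$. For a suitable good filtration, $\operatorname{gr}E_i(\nu)$ is a subquotient of $\operatorname{Ext}_{\mathsf S}^{d-i}(\operatorname{gr}I_\nu,\mathsf S)$; see [Bj, Chapter 2].

The support of this last module is $K$-stable and has dimension at most $i$. It lies in the nilpotent cone, because $I_\nu$ has an infinitesimal character. Every nonzero nilpotent orbit of $\mathfrak{sl}_N$ has dimension at least $2r$. So for $i<2r$ the support lies in $\{0\}$, and $E_i(\nu)$ is finite-dimensional. ∎

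By (9), for each module $Z$ there is a first-quadrant spectral sequence
$$\operatorname{Ext}^p_{\mathfrak d,K}(E_i(\nu),Z)\Longrightarrow H^{p+i}C(I_\nu\otimes Z).\tag{10}$$

**Lemma 8.** *Let $F$ be a simple summand of $E_i(\nu)$, with $i<2r$. If $\nu=0$, then $F$ is trivial. If $\nu\ne0$, then $F$ is nontrivial and $i\ge r$.*

*Proof.* We may take $i$ minimal for the given $F$. Nonisomorphic simple finite-dimensional modules have different infinitesimal characters, so all Ext groups between them vanish. Hence, for $Z=F$, the rows of (10) below $i$ are zero. By (7),
$$H^i(\mathfrak l,F)_\nu=H^iC(I_\nu\otimes F)=\operatorname{Hom}_{\mathfrak d,K}(E_i(\nu),F)\ne0 .$$
Now apply Lemma 6. ∎

### Proof of Theorem A(1)

By Theorem B, it suffices to compute (8) for $n<2r$.

*Nonzero weights.* The right side of (8) is symmetric in $\mu$ and $\nu$, so assume $\nu\ne0$. Use (10) with $Z=I_\mu$, and consider a term with $p+i<2r$. If $F$ is a simple summand of $E_i(\nu)$, then $F$ is nontrivial and $i\ge r$, by Lemma 8. Thus $p<r$. By (7) and Lemma 6,
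$$\operatorname{Ext}^p_{\mathfrak d,K}(F,I_\mu)=H^p(\mathfrak l,F^*)_\mu=0 .$$
So (8) vanishes for $n<2r$.

*Weight zero.* Truncate $\mathbb DI_0$ and dualize. This gives a triangle $Y\to I_0\to Y'\to Y[1]$ with
$$\mathbb DY=\tau^{>-2r}\mathbb DI_0,\qquad\mathbb DY'=\tau^{\le-2r}\mathbb DI_0 .$$
By Lemmas 7 and 8, $Y$ is built from the trivial module by finitely many shifts and cones. By (9), for every module $Z$, the complex $C(Y'\otimes Z)$ has cohomology only in degrees $\ge2r$.

The algebra $\mathcal E=C(\mathbb C)=(\bigwedge\mathfrak g^*)^K$ has zero differential. It is an exterior algebra on generators of degrees $3,5,\dots,2r+1$. The cup product gives a natural map
$$\kappa_Z:C(Z)\otimes^L_{\mathcal E}C(I_0)\to C(Z\otimes I_0).$$
It is a quasi-isomorphism for $Z=\mathbb C$, and hence for $Z=Y$.

For $Z=Y'$, both sides have cohomology only in degrees $\ge2r$. We have seen this for the right side. For the left side, filter the reduced bar complex
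$$\bigoplus_{j\ge 0} C(Y')\otimes(\mathcal E^{>0}[1])^{\otimes j}\otimes C(I_0)$$
by $j$. The cohomology of $C(Y')$ lies in degrees $\ge2r$, that of $C(I_0)$ in degrees $\geq 0$, and $\mathcal E^{>0}[1]$ lies in degrees $\ge2$. The claim follows. The long exact sequences now show that $\kappa_{I_0}$ is an isomorphism on $H^n$ for $n<2r$.

By (7) and Lemma 6, restriction $C(I_0)\to\bigwedge\mathfrak a^*$ is a quasi-isomorphism of dg algebras. On $\mathcal E$ it is, up to rescaling, restriction of invariant forms to $\mathfrak t$. Its image therefore lies in $(\bigwedge\mathfrak t^*)^{S_N}=\mathbb C$. So $\mathcal E^{>0}$ acts by zero on $\bigwedge\mathfrak a^*$, and the source of $\kappa_{I_0}$ has cohomology
$$\textstyle\bigwedge\mathfrak a^*\otimes\operatorname{Tor}^{\mathcal E}(\mathbb C,\mathbb C)\otimes\bigwedge\mathfrak a^*.$$
An exterior generator of degree $2j+1$ contributes a factor $(1-t^{2j})^{-1}$ to the Poincaré series of Tor. The total Poincaré series is therefore
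$$\frac{(1+t)^{2r}}{\prod_{j=1}^r(1-t^{2j})}.$$
For $n<2r$, the coefficient of $t^n$ is $\sum_j\mathsf p(j)\binom{2r}{n-2j}$. ∎

## 6. Degrees from $2N-2$ on

Let $P^N_{\mu,\nu}(t)=\sum_p\dim H_p(\mathcal A,\mathcal A_\sigma)_{[\mu,\nu]}\,t^p$. For $N=1$ this equals $1$.

**Proposition 9.** *Let $\mu,\nu\in\mathbb Z_{>0}^{N-1}$ with $|\mu|=|\nu|$. For all sufficiently large $m$,*
$$P^N_{(m,\mu),(\nu,m)}(t)=(1+t)\,P^{N-1}_{\mu,\nu}(t).$$

*Proof.* We work with graded Hecke algebras, as Lemma 5 allows. Let $\rho'$ be the vector $\rho$ for $N-1$. Let $\Delta_i$ be the character given by the segment of length $m+i$ and centre $\frac{N-1}2$. For $i\ge 0$, put
$$Y_i=\mathbb M(\nu+i\mathbf1,-\rho'-\tfrac12)\boxtimes\Delta_i,\qquad Y_i'=\mathbb M(\mu+i\mathbf1,\rho'-\tfrac12)\boxtimes\Delta_i .$$
Choose $m$ so large that all the other segments lie strictly between the endpoints of $\Delta_0$. The same then holds for every $i$.

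Let $\operatorname{Ind}$ denote parabolic induction from these two factors. The long segment is unlinked with each of the others, and induction products of unlinked segments commute [Ze]. Hence
$$\operatorname{Ind}Y_i\cong\mathbb M((\nu,m)+i\mathbf1,-\rho),\qquad\operatorname{Ind}Y'_i\cong\mathbb M((m,\mu)+i\mathbf1,\rho).$$

*Step 1: the map $\operatorname{Ext}^*(Y_i,Y_i')\to\operatorname{Ext}^*(\operatorname{Ind}Y_i,\operatorname{Ind}Y_i')$ is bijective.*

The generalized $x$-weights of $\operatorname{Ind}Y_i'$ are shuffles of the long segment with weights of the first factor. The first entry of the long segment occurs only once in such a shuffle. So the last $m+i$ entries are a rearrangement of the long segment only for the trivial shuffle.

Thus $Y_i'$ is exactly the summand of $\operatorname{Res}\operatorname{Ind}Y_i'$ on which the centre of $\mathbb H_{m+i}$ has the generalized character of $\Delta_i$. Frobenius reciprocity proves Step 1. The argument is unaffected by a common shift of all centres.

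*Step 2: under these bijections, $e_{N-1}\boxtimes e_1$ corresponds to $e_N$.*

Apply the Mackey filtration [Kl, §3.5] to restriction to the first $N$ strands and the remaining strands. Then take the sign-isotypic part for $S_N$. By Frobenius reciprocity for $S_{N-b}\times S_b\subset S_N$, the functor $e_N\operatorname{Ind}$ has a filtration by exact functors whose layers are $\operatorname{Ind}(e_{N-b}\boxtimes e_b)$.

On $Y_i$ and $Y_i'$, only the layer $b=1$ is nonzero. Indeed, $e_N$ kills tensor powers of $\mathbb C^{N-1}$, and $e_b\Delta_i=0$ for $b\ge2$. So there are natural transformations of exact functors
$$e_N\operatorname{Ind}\longleftarrow\Phi\longrightarrow\operatorname{Ind}(e_{N-1}\boxtimes e_1)$$
that are isomorphisms on both modules. This proves Step 2.

Now use Proposition 3, formulas (4) and (5), and the Künneth formula for $\operatorname{Ext}^*(Y_i,Y_i')$. They show that the Poincaré polynomial for quantum $GL_N$ in weight $((m,\mu),(\nu,m))$ is the product of those for quantum $GL_{N-1}$ in weight $(\mu,\nu)$ and for $GL_1$ in weight $(m,m)$. By (6), this says
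$$(1+t)P^N_{(m,\mu),(\nu,m)}=(1+t)P^{N-1}_{\mu,\nu}\cdot(1+t).\qquad∎$$

### Proof of Theorem A(2)

We use induction on $N$. The twisted homology of quantum $SL_{N-1}$ is nonzero in every degree $0\le p\le(N-1)^2-1$. This is trivial for $N=2$. For $N>2$ it follows from part 1 and the induction hypothesis.

For each such $p$, choose a weight $(\mu,\nu)$ in which this homology is nonzero. After adding a multiple of $(\mathbf 1,\mathbf 1)$, its entries are positive. The weights $((m,\mu),(\nu,m))$ are distinct modulo $(\mathbf1,\mathbf1)$ for distinct $m$. By Proposition 9, both $H_p(\mathcal A,\mathcal A_\sigma)$ and $H_{p+1}(\mathcal A,\mathcal A_\sigma)$ are infinite-dimensional.

This covers homological degrees $0,\dots,(N-1)^2$, that is, $2N-2\le n\le d$. The dimension is countable because the Hochschild chain complex has countable dimension. ∎

## 7. The weight-zero part

We prove Theorem A(3). Finite-dimensionality of the weight spaces is part of Theorem B. It remains to compute $HP^*(G)_0=H^*(\mathfrak l,I_0)^{\mathbb T}$.

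Let $\mathcal F=G/B_+\times G/B_-$. Its open $K$-orbit is the affine variety $G/\mathbb T$, and $I_0=\mathbb C[G/\mathbb T]$. Let $j:O\hookrightarrow\mathcal F$ be the open orbit of $B_+\times B_-$. Then
$$Q:=O\cap G/\mathbb T=G^{w_0,w_0}/\mathbb T .$$

Let $U_0$ be the quotient of $U(\mathfrak d)$ by the trivial central character. The algebra $U(\mathfrak d)$ and the module $U(\mathfrak d)/U(\mathfrak d)\mathfrak n$ are free over the centre, and this central character is regular. Hence
$$U_0\otimes^L_{U(\mathfrak n)}\mathbb C\cong\bigoplus_{w\in S_N\times S_N}\mathsf V(w\cdot0),$$
where $\mathsf V$ denotes Verma modules. So for any $U_0$-module $Z$, the Cartan subalgebra $\mathfrak t\oplus\mathfrak t$ acts semisimply on $H^*(\mathfrak n,Z)$. The zero weight space is naturally $\operatorname{Ext}_{U_0}^*(\mathsf V(0),Z)$.

Beilinson–Bernstein localization identifies $U_0$-modules with quasi-coherent $\mathcal D_{\mathcal F}$-modules, and $\mathsf V(0)$ with $j_!\mathcal O_O$ [HTT, Chapters 11–12]. By adjunction, for a holonomic module $\mathcal N$, the zero weight space of $H^*(\mathfrak n,\Gamma(\mathcal N))$ is naturally $\operatorname{Ext}^*_{\mathcal D_O}(\mathcal O_O,\mathcal N|_O)$.

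The inclusion $I_0\subset\mathbb C[Q]$ comes from a morphism of holonomic modules that is an isomorphism over $O$. It therefore induces an isomorphism on these zero weight spaces. The Hochschild–Serre spectral sequence for $\mathfrak n\subset\mathfrak l$ then gives
$$H^*(\mathfrak l,I_0)^{\mathbb T}\cong H^*(\mathfrak l,\mathbb C[Q])^{\mathbb T}.$$

Now $O=L/L_0$, where $L_0=\{(t,t^{-1}):t\in\mathbb T\}$. The preimage $\widetilde Q\subset L$ of $Q$ is affine and isomorphic to $Q\times\mathbb T$. Using right-invariant forms on $L$, we identify $C^*(\mathfrak l,\mathbb C[Q])$ with the $L_0$-invariant part of the algebraic de Rham complex of $\widetilde Q$. The connected groups $L_0$ and $\mathbb T$ act trivially on de Rham cohomology. By Grothendieck's comparison theorem,
$$HP^*(G)_0\cong H^*(Q\times\mathbb T;\mathbb C).$$
Finally, the lower-left corner minors trivialize the $\mathbb T$-bundle $G^{w_0,w_0}\to Q$. So $Q\times\mathbb T\cong G^{w_0,w_0}$, and Theorem A is proved. ∎
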